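\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the chromatic numbers of the orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Frankl--Wilson theorem shows that the number of colours needed to colour Euclidean space with no monochromatic pair at a given distance is exponential in the dimension. We prove that the same is true of the classical compact groups. For any fixed normalised Hilbert--Schmidt distance in $(0,2)$, the chromatic number of $\SO(n)$, $\mathrm U(n)$ or $\mathrm{Sp}(n)$ is $\exp(\Theta(n^2))$, with no measurability assumption on the colouring. We also prove a density theorem: every measurable subset of measure at least $\exp(-cn^2)$ contains a copy of any fixed nondegenerate spherical simplex, such as $m$ pairwise orthogonal matrices. There are corresponding results for Stiefel manifolds and Grassmannians of every rank, again with an exponent of the optimal order. The proofs combine norm estimates for oscillatory operators, entropy inequalities coming from positive curvature, and the circle method.
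\end{abstract}

\section{Introduction}

Frankl and Wilson \cite{FW} proved the conjecture of Erd\H{o}s that the chromatic number of the unit distance graph of $\R^n$ grows exponentially in $n$. Frankl and R\"odl \cite{FR87,FR90} extended this to general forbidden intersections and to forbidden simplices. There are now much more precise results for Euclidean spaces and spheres. In particular, Davies \cite{Davies} has shown that the ordinary and measurable chromatic numbers of $\R^n$ agree for $n\ge4$ and are at least $(2+o(1))^n$.

Here we study the same question in the classical compact groups. Let $G$ be one of $\SO(n)$, $\mathrm O(n)$, $\mathrm{SU}(n)$, $\mathrm U(n)$, $\mathrm{Sp}(n)$, regarded as a group of $n\times n$ real, complex or quaternionic matrices. For $t\in(-1,1)$, let $\chi_t(G)$ be the chromatic number of the graph on $G$ that joins $X$ and $Y$ if $\operatorname{Re}\tr(X^*Y)=tn$. Equivalently, the forbidden Hilbert--Schmidt distance is $\sqrt{2n(1-t)}$.

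\begin{problem}\label{prob}
Does $\chi_t(G)$ grow exponentially in the dimension of $G$?
\end{problem}

The dimension here has order $n^2$. By contrast, applying the Frankl--R\"odl theorem to diagonal sign matrices gives only $\chi_0(\mathrm O(n))\ge e^{cn}$ when $4\mid n$. We have not found a treatment of Problem \ref{prob} in the literature, nor a bound better than $e^{cn}$, even for measurable colourings. Our main result gives a positive answer.

\begin{thm}\label{thm:main}
For every $t\in(-1,1)$ there are $c,C>0$ such that, for all sufficiently large $n$ and each of the above groups $G$,
\[ e^{cn^2}\le\chi_t(G)\le e^{Cn^2}. \]
Moreover, there is a nonempty finite set $S\subseteq\SO(n)$ such that every subset of $S$ of size at least $e^{-cn^2}|S|$ contains $X,Y$ with $\tr(X^TY)=tn$.
\end{thm}

\subsection{Simplices in measurable sets}

The problem of finding the largest measurable subset of a sphere with no orthogonal pair goes back to Witsenhausen. A solution appears in the recent preprint \cite{IGPBF}. Density theorems for configurations on spheres are given by Guruswami and Li \cite{GL}, and distance-avoiding sets in compact symmetric spaces of rank one are studied by de Oliveira Filho and Vallentin \cite{OFV}.

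Our density theorem covers the whole range from spheres to groups. For $1\le k\le n$, let $V_{n,k}$ be the Stiefel manifold of $n\times k$ matrices formed by the first $k$ columns of an element of $\SO(n)$. Thus $V_{n,1}$ is the sphere and $V_{n,n}=\SO(n)$. We write $\mu$ for the invariant probability measure on any of our spaces, and put
\[ \ip XY=\tfrac1k\tr(X^TY)\qquad(X,Y\in V_{n,k}). \]
We call a real symmetric matrix $\Gamma$ \emph{$\delta$-nondegenerate} if its diagonal entries are $1$ and its eigenvalues are at least $\delta$.

\begin{thm}\label{thm:stiefel}
For every $m\ge2$ and $\delta\in(0,1)$ there is $c>0$ such that the following holds for all sufficiently large $n$ and all $1\le k\le n$. Let $\Gamma$ be a $\delta$-nondegenerate $m\times m$ matrix, and let $A_1,\dots,A_m\subseteq V_{n,k}$ have measure at least $e^{-cnk}$. Then there are $X_i\in A_i$ with $\ip{X_i}{X_j}=\Gamma_{ij}$ for all $i,j$.
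\end{thm}

Each of our groups contains $\SO(n)$, so averaging over its cosets gives the following.

\begin{cor}\label{cor:groups}
With $m,\delta,c,n,\Gamma$ as above, every $A\subseteq G$ with $\mu(A)\ge e^{-cn^2}$ contains $X_1,\dots,X_m$ with $\tr(X_i^*X_j)=n\Gamma_{ij}$ for all $i,j$. In particular, $A$ contains $m$ pairwise orthogonal matrices.
\end{cor}

\subsection{Grassmannians}

Let $\Gr_{n,k}$ be the set of $k$-dimensional subspaces of $\R^n$, where $k\le n/2$. Writing $P_E$ for the orthogonal projection on $E$, we put $s(E,F)=\frac1k\tr(P_EP_F)$. Prescribing $s(E,F)$ is the same as prescribing the chordal distance between $E$ and $F$.

\begin{thm}\label{thm:grass}
For every $t\in(0,1)$ there is $c>0$ such that the following holds for all sufficiently large $n$ and all $1\le k\le n/2$. Every $A\subseteq\Gr_{n,k}$ with $\mu(A)\ge e^{-cnk}$ contains $E,F$ with $s(E,F)=t$.
\end{thm}

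\subsection*{Sharpness}

By the usual volume argument, any subset of a ball of radius $R$ in $\R^N$ can be partitioned into at most $(C/\eps)^N$ sets of diameter less than $\eps R$, for $\eps\in(0,1)$. For small $\eps$ no part contains a forbidden pair. Taking $N\le4n^2$ proves the upper bound in Theorem \ref{thm:main}. Taking $N=nk$ and the largest part shows that the exponents in Theorems \ref{thm:stiefel} and \ref{thm:grass} have the right order. We do not determine the best constants.

\subsection{Techniques}

Suppose that $A\subseteq V_{n,k}$ avoids the inner product $t$, and put $N=nk$. The argument has three steps.
\begin{enumerate}
\item \emph{Widening.} We show that for independent random $X,Y\in A$ the density of $\ip XY$ has $\Omega(N)$ derivatives, however irregular $A$ may be. We may take $A$ compact, and then all of these derivatives vanish at $t$. So the pairs with $|\ip XY-t|\le\eta$ have measure at most $(C\eta^c)^N$.
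\item \emph{Approximate solutions.} If $\mu(A)\ge e^{-c(\eta)N}$ then the same pairs have measure at least $e^{-KN}$, where $K$ does not depend on $\eta$. For a small constant $\eta$ this is a contradiction.
\item \emph{Removing measurability.} We take the product of a rational net in the group with the lattice points on a sphere of fixed dimension. Large independent sets in these finite graphs have a measurable limit that avoids an interval of distances.
\end{enumerate}

Frankl and R\"odl \cite{FR87} also widen a forbidden value to an interval before using concentration of measure, although they do so by a density increment. Proving regularity of a distribution of distances from Fourier decay is standard in geometric measure theory (see Mattila and Sj\"olin \cite{MS}). The point here is that the order of regularity is proportional to $N$, with constants that are only exponential in $N$. Treating high frequencies by operator norm bounds and low frequencies by hypercontractive or related inequalities is familiar from work on product-free sets \cite{KLM,EKLM}. The use of lattice spheres to remove measurability is due to Davies \cite{Davies} in the Euclidean case. His argument takes place in Cayley graphs of $\Z^r$. We have no translations, and use a bilinear estimate and a limit over all completions of $\Q$ instead.

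\subsection{Organisation of the paper}

Section \ref{sec:prelim} collects background material. In Section \ref{sec:osc} we prove the operator norm estimates, and in Section \ref{sec:density} we deduce Theorem \ref{thm:stiefel}. Section \ref{sec:grass} treats Grassmannians, where the phase is quadratic and a weight is needed. In Section \ref{sec:finite} we pass to finite graphs and prove Theorem \ref{thm:main}. We end with two open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $n$ is large and $N=nk$. The positive constants $c,C$ may change from line to line. In this section and the next they are absolute. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $s_1(W)\ge s_2(W)\ge\cdots$ for the singular values of $W$, and $\KL$ for relative entropy. For a kernel $K$ on $V_{n,k}\times V_{n,k}$ we write $\|K\|_\op$ for the norm of the corresponding operator on $L^2(\mu)$.

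\subsection{Small balls}

Let $x$ be uniform on the unit sphere of a $D$-dimensional subspace of $\R^n$, where $D\ge2$. Then
\begin{equation}\label{eq:cap}
\Pr[|x-y|\le\eps]\le(C\eps)^{D-1}\qquad(y\in\R^n,\ \eps>0).
\end{equation}
Let $P$ project on a $2r$-dimensional subspace of that space, where $2\le2r\le D-2$. The density of $Px$ is at most $(D/2\pi)^r$, so $\Pr[|Px|\le\eps]\le(D/2)^r\eps^{2r}/r!\le e^{D/2}\eps^{2r}$. Hence
\begin{equation}\label{eq:neg}
\E|Px|^{-r}\le2e^{D/2}.
\end{equation}

\begin{lem}\label{lem:ball}
Let $k<n$, let $u_1,\dots,u_k\ge1$ and $y_1,\dots,y_k\in\R^n$, and let $x_1,\dots,x_k$ be the columns of a uniformly random element of $V_{n,k}$. Then
\[ \E\exp\Big(-\frac n4\sum_ju_j^2|x_j-y_j|^2\Big)\le C^N\prod_ju_j^{-(n-k)}. \]
\end{lem}

\begin{proof}
Given the earlier columns, $x_j$ is uniform on the sphere of a subspace of dimension $D=n-j+1$. By \eqref{eq:cap}, the conditional expectation of the $j$th factor is at most
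\[ \int_0^\infty e^{-v}\Big(\frac{Cv}{nu_j^2}\Big)^{(D-1)/2}dv\le C^nu_j^{-(D-1)}\le C^nu_j^{-(n-k)}.\qedhere \]
\end{proof}

\subsection{Spheres inside orthogonal groups}\label{sec:cliff}

For $m\ge2$ there are anticommuting real symmetric involutions $\gamma_1,\dots,\gamma_m$ of size $2^m$, namely
\[ \gamma_a=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(a-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(m-a)}. \]
For $v\in\R^m$ put $\gamma(v)=\sum_av_a\gamma_a$. Then
\begin{equation}\label{eq:cliff}
\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=2(v\cdot w)I.
\end{equation}
If $|v|=1$ then $\gamma(v)$ is a traceless symmetric involution, so $\gamma(v)\in\SO(2^m)$.

\subsection{Consequences of curvature}

We give $\SO(n)$ the Riemannian metric induced by $|\cdot|$, with distance $d$ and Laplacian $\Delta$. Its Ricci curvature is $(n-2)/4$ (see \cite{Meckes}). Let $B_t$ be Brownian motion with generator $\Delta$ started at $I$. The following are standard consequences of the curvature bound: Talagrand's transport inequality \cite{OV}, the local Poincar\'e inequality \cite{BGL}, and the logarithmic Harnack inequality \cite{Wang}.

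\begin{thm}\label{thm:curv}
Let $n\ge3$ and $t>0$.
\begin{enumerate}
\item For any probability measure $\nu$ on $\SO(n)$ there is a coupling of $g\sim\mu$ and $h\sim\nu$ with $\E\,d(g,h)^2\le\frac8{n-2}\KL(\nu\|\mu)$.
\item If $f$ is $L$-Lipschitz then $\operatorname{Var}f(B_t)\le2tL^2$.
\item For any $g,h\in\SO(n)$, the law of $B_tg$ has entropy at most $d(g,h)^2/4t$ relative to the law of $B_th$.
\end{enumerate}
\end{thm}

Computing in the orthonormal basis $(E_{ij}-E_{ji})/\sqrt2$ of the Lie algebra gives $\Delta g=-\frac{n-1}2g$ and $\Delta(gPg^T)=-ngPg^T+(\tr P)I$ for symmetric $P$. Therefore
\begin{equation}\label{eq:means}
\E B_t=e^{-(n-1)t/2}I,\qquad\E B_tPB_t^T=e^{-nt}P+(1-e^{-nt})\frac{\tr P}nI.
\end{equation}

\section{Oscillatory operators}\label{sec:osc}

The aim of this section is the following estimate, in which the order of decay is proportional to the dimension.

\begin{prop}\label{prop:osc}
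For all $1\le k\le n$ and $\xi\in\R$ we have $\|e^{i\xi\ip XY}\|_\op\le C^N(1+|\xi|/N)^{-cN}$.
\end{prop}

\subsection{Short frames}

For short frames we allow a matrix frequency, as this will be needed twice below. For a matrix $W$ put
\[ U(W)=\prod_j\max(1,s_j(W)/n). \]

\begin{lem}\label{lem:short}
If $k\le n/4$ and $W\in\R^{k\times k}$ then $\|e^{i\tr(W^TX^TY)}\|_\op\le C^NU(W)^{-n/4}$.
\end{lem}

\begin{proof}
As $\mu$ is invariant under $\mathrm O(k)$ acting on the right, we may assume that $W$ is diagonal with entries $s_j\ge0$. Write $u_j=\max(1,s_j/n)$ and $U=U(W)$. Given $f\in L^2(\mu)$, define
\[ F(y)=\E_X\,f(X)\exp\Big(i\sum_js_j\,x_j\cdot y_j\Big)\qquad(y\in\R^{n\times k}). \]
We need to bound the norm of $F$ in $L^2(\mu)$.

Let $Z$ be a random matrix with independent Gaussian columns of covariance $I/(nu_j^2)$. Each $x_j$ is a unit vector, so
\[ \E F(y+Z)=F(y)\exp\Big(-\sum_j\frac{s_j^2}{2nu_j^2}\Big). \]
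The last factor is at least $e^{-N/2}$. Thus $\int|F|^2d\mu\le e^N\int|F(y)|^2\rho(y)\,dy$, where $\rho$ is the density of $X+Z$ for $X\sim\mu$:
\[ \rho(y)=\Big(\frac n{2\pi}\Big)^{N/2}U^n\;\E_X\exp\Big(-\frac n2\sum_ju_j^2|y_j-x_j|^2\Big). \]
We split the exponent into two equal parts. In one we use $u_j^2|y_j-x_j|^2\ge|y_j|^2/2-1$, and to the other we apply Lemma \ref{lem:ball}. This gives $\rho(y)\le C^Nn^{N/2}U^ke^{-n|y|^2/8}$.

Next, a Gaussian integral gives
\[ \int|F(y)|^2e^{-n|y|^2/8}dy=\Big(\frac{8\pi}n\Big)^{N/2}\E_{X,X'}\,f(X)\overline{f(X')}\exp\Big(-\frac2n\sum_js_j^2|x_j-x_j'|^2\Big). \]
As $s_j^2\ge n^2(u_j^2-1)$ and $|x_j-x_j'|\le2$, the exponential is at most $e^{8N}\exp(-2n\sum_ju_j^2|x_j-x_j'|^2)$. By Schur's test and Lemma \ref{lem:ball}, the expectation is at most $C^NU^{-(n-k)}\|f\|_2^2$. Altogether,
\[ \int|F|^2d\mu\le C^NU^{-(n-2k)}\|f\|_2^2\le C^NU^{-n/2}\|f\|_2^2.\qedhere \]
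\end{proof}

For $\ell\le n/4$ and $\Xi\in\R^{n\times\ell}$, let $\hat\mu_\ell(\Xi)=\E_{X\in V_{n,\ell}}e^{i\tr(X^T\Xi)}$. This depends only on the singular values of $\Xi$. So testing Lemma \ref{lem:short} against constant functions gives
\begin{equation}\label{eq:muhat}
|\hat\mu_\ell(\Xi)|\le C^{n\ell}U(\Xi)^{-n/4}.
\end{equation}

\subsection{Long frames}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
Put $\lambda=\xi/k$, so that $\lambda/n=\xi/N$. The norm is always at most $1$, so we may assume $|\lambda|\ge n$. If $k\le n/4$ we apply Lemma \ref{lem:short} with $W=\lambda I$.

Suppose that $k>n/4$, and put $\ell=\lfloor n/4\rfloor$ and $r=\lfloor\ell/4\rfloor$. Write $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$, where $X_1,Y_1$ consist of the first $\ell$ columns. Once $Y_2$ is fixed, $e^{i\lambda\tr(X_2^TY_2)}$ is a function of $X$ of modulus $1$. By convexity, it therefore suffices to bound, for each $Y_2$, the operator $T$ with kernel $e^{i\lambda\tr(X_1^TY_1)}$, where $Y_1$ has its conditional distribution. Schur's test for $T^*T$ gives
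\[ \|T\|^2\le\sup_{Y_1}\E_{Y_1'}\big|\hat\mu_\ell(\lambda(Y_1-Y_1'))\big|, \]
where $Y_1'$ has the same conditional distribution.

Let $\delta_j$ be the distance of the $j$th column $y_j-y_j'$ of $Y_1-Y_1'$ from the span of the earlier columns. The product of the $r$ largest singular values of $Y_1-Y_1'$ is at least $\delta_1\cdots\delta_r$. As $r\le n/4$, \eqref{eq:muhat} gives
\[ \big|\hat\mu_\ell(\lambda(Y_1-Y_1'))\big|\le C^{n^2}(n/|\lambda|)^{r^2}\prod_{j\le r}\delta_j^{-r}. \]
Let $H$ be the orthogonal complement of the columns of $Y_2$, so that $\dim H\ge\ell\ge4r$. For $j\le r$, given $y_1',\dots,y_{j-1}'$, the vector $y_j'$ is uniform on the sphere of their orthogonal complement in $H$. Also $\delta_j\ge|Py_j'|$, where $P$ projects on any $2r$-dimensional subspace of $H$ orthogonal to $y_1,\dots,y_j,y_1',\dots,y_{j-1}'$. By \eqref{eq:neg}, the conditional expectation of $\delta_j^{-r}$ is at most $C^n$. We deduce $\|T\|^2\le C^{n^2}(n/|\lambda|)^{r^2}$. This suffices, as $r^2$ and $N$ both have order $n^2$.
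\end{proof}

\section{The density theorem}\label{sec:density}

We now carry out the first two steps described in the introduction.

\subsection{Widening a forbidden value}

\begin{lem}\label{lem:widen}
For any $d\in\mathbb N$ and $c_0,C_0>0$ there is $C_1$ such that the following holds for sufficiently large $N$. Let $h$ be a finite measure on $\R^d$ with
\[ |\hat h(\xi)|\le C_0^N(1+|\xi|/N)^{-c_0N}\qquad(\xi\in\R^d). \]
Suppose that $h$ vanishes on some neighbourhood of $z$. Then $h\{x:|x-z|\le\eta\}\le(C_1\eta^{c_0/2})^N$ for all $\eta\in(0,1)$.
\end{lem}

\begin{proof}
Let $j=\lceil c_0N/2\rceil$. For large $N$ we have $c_0N-j\ge d+1$, so $h$ has a density $p$ of class $C^j$. All derivatives of $p$ up to order $j$ vanish at $z$. By Taylor's theorem and Fourier inversion, for $|x-z|\le\eta$ we have
\[ p(x)\le\int|\hat h(\xi)|\frac{(\eta|\xi|)^j}{j!}\,d\xi\le C_0^N\frac{(N\eta)^j}{j!}\,N^d\int_{\R^d}(1+|\zeta|)^{-d-1}d\zeta. \]
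The lemma follows, as $N^j/j!\le e^N$.
\end{proof}

\subsection{Counting approximate solutions}

We call $\Phi\colon V_{n,k}^m\to\R^d$ a \emph{statistic} if it is invariant under the simultaneous left action of $\SO(n)$, and each of its coordinates is $(2/\sqrt k)$-Lipschitz in each argument. We say that $z\in\R^d$ is \emph{$\tau$-attainable} if
\[ z=\E\,\Phi(B^{(1)}Y_1,\dots,B^{(m)}Y_m) \]
for some $Y_1,\dots,Y_m\in V_{n,k}$, where the $B^{(i)}$ are independent copies of $B_{\tau/n}$. The important feature of the next lemma is that $K$ does not depend on $\eta$.

\begin{lem}\label{lem:approx}
For any $m,d,\tau$ there is $K$ with the following property. For every $\eta>0$ there is $c>0$ such that if $n$ is sufficiently large, $\Phi$ is a statistic, $z$ is $\tau$-attainable, and $\mu(A_i)\ge e^{-cN}$ for each $i$, then
\[ \mu^m\{X\in A_1\times\dots\times A_m:|\Phi(X)-z|\le\eta\}\ge e^{-KN}. \]
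\end{lem}

\begin{proof}
Take $Y_1,\dots,Y_m$ as in the definition. Let $X_i^\circ=gB^{(i)}Y_i$, where $g\in\SO(n)$ is uniform and independent of the $B^{(i)}$. Each $X_i^\circ$ has law $\mu$. By Theorem \ref{thm:curv}(2) and tensorisation of variance, $\E|\Phi(X^\circ)-z|^2\le8md\tau/N$.

We first bound the entropy of the joint law $\pi^\circ$ of $X^\circ$. Any $Y\in V_{n,k}$ can be sent to any $Y'\in V_{n,k}$ by a rotation $R$ of a subspace of dimension at most $2k+1$, and then $d(I,R)^2\le3\pi^2k$. Lifting $Y$ to $\SO(n)$ and applying Theorem \ref{thm:curv}(3), we see that the law of $B_{\tau/n}Y$ has entropy at most $8N/\tau$ relative to that of $B_{\tau/n}Y'$. By convexity, the same holds relative to the average over $Y'$, which is $\mu$. Conditioning on $g$ and using convexity again, we get
\[ \KL(\pi^\circ\|\mu^m)\le8mN/\tau. \]

Let $\nu_i$ be the uniform probability measure on $A_i$. Applying Theorem \ref{thm:curv}(1) to its lift, we obtain a Markov kernel that sends $\mu$ to $\nu_i$ with mean square displacement at most $8cN/(n-2)\le24ck$. Apply these kernels independently to $X_1^\circ,\dots,X_m^\circ$. Call the result $X$, and its law $\pi$. Then
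\[ \E|\Phi(X)-z|\le2md\sqrt{24c}+\sqrt{8md\tau/N}\le\eta/2 \]
if $c\le1$ is small and $n$ is large. So the event $\mathcal E=\{|\Phi-z|\le\eta\}$ has $\pi(\mathcal E)\ge1/2$.

The same kernels send $\mu^m$ to $\nu=\nu_1\otimes\dots\otimes\nu_m$. By the data processing inequality,
\[ \tfrac12\log\frac1{\nu(\mathcal E)}-\log2\le\KL(\pi\|\nu)\le\KL(\pi^\circ\|\mu^m)\le8mN/\tau. \]
The required measure is $\nu(\mathcal E)\prod_i\mu(A_i)\ge\frac14e^{-16mN/\tau-mN}$.
\end{proof}

\subsection{Proof of the density theorem}

We prove the following form of Theorem \ref{thm:stiefel}, which is the one needed in Section \ref{sec:finite}.

\begin{prop}\label{prop:support}
For every $m\ge2$ and $\delta\in(0,1)$ there is $c>0$ such that the following holds for sufficiently large $n$ and all $k\le n$. Let $\Gamma$ be $\delta$-nondegenerate and let $A_1,\dots,A_m\subseteq V_{n,k}$ have measure at least $e^{-cN}$. Then for every $\eps>0$, the set of $X\in A_1\times\dots\times A_m$ with $|\ip{X_i}{X_j}-\Gamma_{ij}|<\eps$ for all $i,j$ has positive measure.
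\end{prop}

\begin{proof}
Consider the statistic $\Phi(X)=(\ip{X_i}{X_j})_{i<j}$ and the point $z=(\Gamma_{ij})_{i<j}$. Let $h$ be the image under $\Phi$ of the restriction of $\mu^m$ to $A_1\times\dots\times A_m$. Suppose for a contradiction that $h$ vanishes near $z$.

To bound $\hat h(\xi)$, choose $i<j$ with $|\xi_{ij}|$ largest, and fix all variables other than $X_i,X_j$. What remains is the integral of $e^{i\xi_{ij}\ip{X_i}{X_j}}$ against a function of $X_i$ and a function of $X_j$, each bounded by $1$. By Proposition \ref{prop:osc}, the hypothesis of Lemma \ref{lem:widen} holds with constants depending only on $m$. Thus
\begin{equation}\label{eq:upper}
h\{x:|x-z|\le2\eta\}\le(C_1(2\eta)^{c_0/2})^N\qquad(0<\eta<1/2).
\end{equation}

Next we find an attainable point near $z$. Define $\tau$ by $e^{-\tau}=1-\delta$, and put $\rho=e^{-\tau(n-1)/n}\ge1-\delta$. The matrix $I+(\Gamma-I)/\rho$ is positive semidefinite, so it is the Gram matrix of unit vectors $v_1,\dots,v_m\in\R^m$. Let $g_i\in\SO(n)$ be block diagonal, with $\lfloor n/2^m\rfloor$ blocks $\gamma(v_i)$ followed by an identity block. Let $Y_i$ consist of the first $k$ columns of $g_i$. By \eqref{eq:cliff} we have $\ip{Y_i}{Y_j}=v_i\cdot v_j+O_m(1/n)$, where there is no error unless $k>n-2^m$. By \eqref{eq:means}, for $i\ne j$ we have
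\[ \E\ip{B^{(i)}Y_i}{B^{(j)}Y_j}=\rho\ip{Y_i}{Y_j}=\Gamma_{ij}+O_m(1/n). \]

Let $K$ be given by Lemma \ref{lem:approx}, and fix $\eta$ with $C_1(2\eta)^{c_0/2}<e^{-K}$. For large $n$ there is a $\tau$-attainable point within $\eta$ of $z$. So for small $c$, Lemma \ref{lem:approx} contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stiefel}]
Halving $c$, we may replace each $A_i$ by a compact subset with at least half of its measure. The set of Gram matrices of tuples in $A_1\times\dots\times A_m$ is then compact. By Proposition \ref{prop:support} it meets every neighbourhood of $\Gamma$, so it contains $\Gamma$.
\end{proof}

\section{Grassmannians}\label{sec:grass}

In this section constants may depend on $t\in(0,1)$. If $X,Y\in V_{n,k}$ span $E,F$, then $s(E,F)=|Z|^2/k$, where $Z=X^TY$. We denote this by $s(X,Y)$ and note that it is a statistic. The phase $|Z|^2$ is critical at $Z=0$, so we introduce a weight that vanishes to high order at matrices of small rank.

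\begin{lem}\label{lem:weight}
Suppose that $2\le k\le n/32$. There is a continuous $w\colon V_{n,k}^2\to[0,1]$ such that
\begin{enumerate}
\item $w(X,Y)\ge e^{-CN}$ whenever $s(X,Y)\ge t/2$, and
\item $\|we^{i\xi s}\|_\op\le C^N(1+|\xi|/N)^{-cN}$ for all $\xi\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=\lceil tk/4\rceil\le k/2$ and $\ell=\lfloor n/8\rfloor$. Let $J$ be the $k\times r$ matrix with columns $(e_j+ie_{r+j})/\sqrt2$, so that $J^*J=I$ and $J^TJ=0$. Define
\[ P(Z)=\det(J^TZ\bar J)^\ell,\qquad w(X,Y)=\E_{R,R'\in\mathrm O(k)}|P(RX^TYR')|^2. \]
The polynomial $P$ is homogeneous of degree $D=r\ell\ge cN$. It is harmonic on $\R^{k\times k}$, because $J^TJ=0$. Also $|P(Z)|\le(s_1(Z)\cdots s_r(Z))^\ell$, so $w\le1$.

For (1), note that $Z=X^TY$ has singular values at most $1$. So $|Z|^2\ge tk/2$ implies $s_r(Z)\ge\sigma:=\sqrt t/2$. When $RZR'$ is diagonal with decreasing nonnegative entries, $J^TRZR'\bar J$ is diagonal with entries at least $\sigma/2$. Its singular values remain at least $\sigma/4$ if $R,R'$ are moved by at most $\sigma/8$ in operator norm. By a volume argument such $R,R'$ have probability at least $e^{-Ck^2}$. Thus $w\ge e^{-Ck^2}(\sigma/4)^{2D}\ge e^{-CN}$.

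For (2), put $\lambda=\xi/k$. We may assume $|\lambda|\ge n$. By right invariance it suffices to bound the kernel $|P(Z)|^2e^{i\lambda|Z|^2}$. By the Cauchy--Binet formula, $\overline{P(X^TY)}$ is the inner product of a unit vector depending on $X$ with a unit vector depending on $Y$, both in $(\Lambda^r\mathbb C^n)^{\otimes\ell}$. Multiplying a kernel by such a function does not increase its norm. So it suffices to bound the kernel $P(Z)e^{i\lambda|Z|^2}$.

As $P$ is harmonic, the Hecke--Bochner identity \cite{SW} gives, for $\operatorname{Re}\zeta>0$,
\[ P(Z)e^{-\zeta|Z|^2}=(4\pi\zeta)^{-k^2/2}(2i\zeta)^{-D}\int_{\R^{k\times k}}P(W)e^{-|W|^2/4\zeta}e^{i\tr(W^TZ)}dW. \]
We apply Lemma \ref{lem:short}, use $|P(W)|\le n^DU(W)^{n/8}$, and let $\zeta\to-i\lambda$. After rescaling $W$ by $n$, we obtain
\[ \|P(Z)e^{i\lambda|Z|^2}\|_\op\le C^N\Big(\frac n{|\lambda|}\Big)^D\frac{n^{k^2}}{|\lambda|^{k^2/2}}\int\det(I+WW^T)^{-n/16}dW. \]
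Integrating one column at a time shows that the last integral equals
\[ \prod_{j=0}^{k-1}\int_{\R^k}(1+|x|^2)^{-n/16+j/2}dx\le(C/n)^{k^2/2}. \]
So the norm is at most $C^N(n/|\lambda|)^D$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grass}]
We may assume that $A$ is compact. If $k=1$ we lift $A$ to the sphere and apply Theorem \ref{thm:stiefel} with inner product $\sqrt t$.

Suppose that $k>n/32$. For $g\in\SO(k)$, let $E_g\subseteq\R^{2k}\subseteq\R^n$ be the graph of $g$. Then $s(E_g,E_h)=(1+\ip gh)/2$. By averaging, there is $R\in\SO(n)$ such that $\{g:RE_g\in A\}$ has measure at least $\mu(A)$. We apply Theorem \ref{thm:stiefel} to this set with inner product $2t-1$.

In the remaining case we lift $A$ to $V_{n,k}$, and let $h$ be the image of $1_{A\times A}\,w\,d\mu^2$ under $s$. Suppose that $A$ avoids $t$. Then $h$ vanishes near $t$. By Lemmas \ref{lem:widen} and \ref{lem:weight}, for $\eta<t/2$ the pairs in $A\times A$ with $|s-t|\le\eta$ have measure at most $(C\eta^c)^N$. On the other hand, define $\tau$ by $e^{-2\tau}=\max(t,1-t)$. By \eqref{eq:means}, the $\tau$-attainable values of $s$ are
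\[ e^{-2\tau}s_0+(1-e^{-2\tau})k/n\qquad(0\le s_0\le1), \]
and these include $t$. For a small constant $\eta$, Lemma \ref{lem:approx} gives a contradiction.
\end{proof}

\section{Removing measurability}\label{sec:finite}

In this section we prove Theorem \ref{thm:main}. Two points of a rational net in the group will rarely be at exactly the forbidden distance, so we use a sphere of fixed dimension to supply the difference. We write $e(x)=e^{2\pi ix}$.

\subsection{Lattice points on a sphere}

Let $L(M)=\{u\in\Z^{35}:u\cdot u=M\}$ and $\widehat\Z=\prod_p\Z_p$. Let $\Sigma_p=\{x\in\Z_p^{35}:x\cdot x=1\}$, and let $\omega_p$ be the limit as $j\to\infty$ of Haar measure on $\Z_p^{35}$ conditioned on $x\cdot x\equiv1\pmod{p^j}$. This measure is invariant under $\mathrm O_{35}(\Z_p)$, and has a positive locally constant density in local coordinates on $\Sigma_p$. Let $\omega$ be the product of the uniform measure on $S^{34}$ and all the $\omega_p$. It is a probability measure on $\Omega=S^{34}\times\prod_p\Sigma_p$.

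We use the following classical consequences of the circle method (see Malyshev \cite{Mal}).

\begin{thm}\label{thm:lattice}
For fixed $d\ge5$, the number of representations of $M\ge1$ as a sum of $d$ squares is $\Theta(M^{d/2-1})$. If $M_j\to\infty$ and $M_j\equiv1\pmod{j!}$, then for uniformly random $u\in L(M_j)$ the law of $(u/\sqrt{M_j},u)\in S^{34}\times\widehat\Z^{35}$ converges weakly to $\omega$.
\end{thm}

We also need an exponential sum estimate with arbitrary bounded weights.

\begin{lem}\label{lem:arcs}
Let $\theta=a/q+\beta/M$, where $(a,q)=1$, $q\le\sqrt M$ and $|\beta|\le\sqrt M/q$. Put $H=q(1+|\beta|)$. If $f,g$ are functions on $L(M)$ bounded by $1$, then
\[ \big|\E_{u,v\in L(M)}f(u)g(v)e(\theta\,u\cdot v)\big|=O(H^{-5}). \]
\end{lem}

\begin{proof}
Put $R=\sqrt M$, so that $H\le2R$. We first claim that the matrix $(e(\theta xx'))_{|x|,|x'|\le R}$ has operator norm $O(R/\sqrt H)$. Consider the integers $|x|\le R$ for which $\theta x$ lies in a given arc of length $1/R$ in $\R/\Z$. As $|\beta x/M|\le1/q$, they lie in $O(1)$ residue classes modulo $q$. Within each class they lie in $O(1)$ intervals of length $O(R/(1+|\beta|))$. So there are $O(R/H)$ of them. The points $\theta x$ therefore split into $O(R/H)$ sets that are $(1/R)$-separated, and the large sieve inequality \cite{IK} proves the claim.

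Now write $u=(z,w)$ and $v=(z',w')$, with $z,z'\in\Z^{30}$ and $w,w'\in\Z^5$. Partition the range of $w$ into $O(H^5)$ cells, each contained in a residue class modulo $q$ and in a cube of side $R/(1+|\beta|)$. On a pair of cells with base points $w_0,w_0'$, the function $e(\theta\,w\cdot w')$ is the product of a phase depending on $w$, a phase depending on $w'$, and
\[ e\big(\beta\,(w-w_0)\cdot(w'-w_0')/M\big). \]
By its power series, the last function is a linear combination of products $\phi(w)\psi(w')$ with $|\phi|,|\psi|\le1$, whose coefficients have absolute sum $O(1)$.

At the cost of a factor $O(H^{10})$, we may therefore replace $u\cdot v$ by $z\cdot z'$. By Theorem \ref{thm:lattice}, each value of $z$ has probability $O(R^{-30})$. Summing over $w,w'$ and applying the claim in each of the $30$ coordinates, we obtain the bound $O(H^{10}\cdot H^{-15})$.
\end{proof}

\subsection{The limiting edge density}

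We write points of $\Omega$ as $(\xi,x)$, with $\xi\in S^{34}$. For bounded measurable $f,g$ on $\Omega$, $\beta\in\R$ and $r\in\Q/\Z$, let
\[ B(\beta,r;f,g)=\iint f(\xi,x)g(\xi',x')\,e(\beta\,\xi\cdot\xi'+r\,x\cdot x')\,d\omega\,d\omega. \]
If $r$ has denominator $q$, then $|B|=O\big(\|f\|_\infty\|g\|_\infty\,q^{-5}(1+|\beta|)^{-5}\big)$. This follows from Theorem \ref{thm:lattice} and Lemma \ref{lem:arcs} for continuous $f,g$, and then in general by approximation in $L^1$. The bound is integrable over $\R\times\Q/\Z$. So the image of $f\omega\otimes g\omega$ under the map $(\xi\cdot\xi',x\cdot x')$ has a continuous density on $\R\times\widehat\Z$. Its value at $(\tau,1)$ is
\[ \Lambda(\tau;f,g)=\sum_{r\in\Q/\Z}\int_\R B(\beta,r;f,g)\,e(-\beta\tau-r)\,d\beta. \]
This is symmetric and bilinear in $f,g$, and nonnegative if $f,g\ge0$. We identify sets with their indicator functions.

A \emph{box} is a set $\mathcal D\times\mathcal C\subseteq\Omega$, where $\mathcal D$ is a spherical cap and $\mathcal C=\prod_p\mathcal C_p$ is a nonempty residue class in $\prod_p\Sigma_p$ to a modulus divisible by $8$.

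\begin{lem}\label{lem:box}
For every box there is $\eps\in(0,1)$ such that if $F_1,F_2$ are subsets of the box of relative measure at least $0.9$, then $\Lambda(\tau;F_1,F_2)>0$ for all $\tau\in(1-\eps,1)$.
\end{lem}

\begin{proof}
Let $W=S^{34}\times\mathcal C$. We first note that the stabiliser of $\mathcal C_p$ in $\mathrm O_{35}(\Z_p)$ is transitive on $\mathcal C_p$. Indeed, let $x,x'\in\mathcal C_p$. For odd $p$, one of $x-x'$ and $x+x'$ has squared length a unit, and the reflection in that vector sends $x$ to $\pm x'$. For $p=2$ we use the reflection in $(x+x')/2$. Changing sign if necessary, we get an integral isometry sending $x$ to $x'$, and this must preserve $\mathcal C_p$.

It follows that there is $\kappa(\tau)$ with $\Lambda(\tau;F,W)=\kappa(\tau)\omega(F)$ for all $F\subseteq W$. We claim that $\kappa(\tau)>0$ for $|\tau|<1$. The law of $(\xi\cdot\xi',x\cdot x')$ for two random points of $W$ is a product measure. Its real factor has positive density on $(-1,1)$. As its Fourier transform is integrable, the density of the remaining factor at $1$ is an absolutely convergent product of local densities. So it suffices to check that each local density is positive.

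Fix $x\in\mathcal C_p$. The quadratic space $x^\perp$ over $\Q_p$ has dimension at least $5$, so it contains arbitrarily small nonzero isotropic vectors $h$. For such $h$ we have $x+h\in\mathcal C_p$ and $x\cdot(x+h)=1$. As $x$ and $x+h$ are linearly independent, the map $x'\mapsto x\cdot x'$ on $\Sigma_p$ is a submersion at $x+h$. This proves the claim.

Finally, let $\mathcal D'$ be the cap concentric with $\mathcal D$ that has $0.9$ times its measure, and put $F_1'=F_1\cap(\mathcal D'\times\mathcal C)$. For $\tau$ close to $1$ we have $\Lambda(\tau;F_1',W\setminus(\mathcal D\times\mathcal C))=0$. Hence
\[ \Lambda(\tau;F_1,F_2)\ge\Lambda(\tau;F_1',W)-\Lambda(\tau;W,(\mathcal D\times\mathcal C)\setminus F_2)\ge(0.8-0.1)\,\kappa(\tau)\,\omega(\mathcal D\times\mathcal C)>0.\qedhere \]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound was proved in the introduction. As $\SO(n)\subseteq G$, it remains to construct $S$.

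\subsubsection*{The finite graphs}

Put $b=2^{36}$, $n'=\lfloor n/2\rfloor-b$ and $D=\lceil n(1-t)\rceil$. For $y,y'\in\SO(n')$ let
\[ \phi(y,y')=\big(D-|y-y'|^2\big)/b. \]
Rational matrices are dense in $\SO(n')$, by the Cayley transform. So there are finite sets $Y_j$ of rational matrices whose uniform measures converge weakly to $\mu$. Choose $M_j\to\infty$ such that $M_j-1$ and all the numbers $(M_j-1)\phi(y,y')$ with $y,y'\in Y_j$ are integer multiples of $j!$. Let $\mathcal G_j$ be the graph on $Y_j\times L(M_j)$ that joins $(y,u)$ and $(y',v)$ when
\begin{equation}\label{eq:edge}
u\cdot v=T_j(y,y'):=M_j-(M_j-1)\phi(y,y').
\end{equation}

We embed $\mathcal G_j$ in $\SO(n)$ as follows. For $u\in L(M_j)$, let $\tilde u\in S^{35}$ be $u/\sqrt{2M_j-2}$ followed by a constant coordinate. Using Section \ref{sec:cliff}, send $(y,u)$ to $g=y\oplus\gamma(\tilde u)\in\SO(\lfloor n/2\rfloor)$. The squared distance between two images is
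\[ |y-y'|^2+b\,\frac{M_j-u\cdot v}{M_j-1}, \]
which equals $D$ exactly when \eqref{eq:edge} holds. Now send $g$ to
\[ \begin{pmatrix}\sqrt{1-\rho}\,I&\sqrt\rho\,g\\-\sqrt\rho\,g^T&\sqrt{1-\rho}\,I\end{pmatrix},\qquad\rho=\frac{n(1-t)}D, \]
adding a diagonal entry $1$ if $n$ is odd. This lies in $\SO(n)$, and squared distances are multiplied by $2\rho$. So the edges of $\mathcal G_j$ become the pairs with $\tr(X^TY)=tn$.

Let $\alpha=e^{-cn^2}$, with $c=c(t)>0$ small. We suppose that every $\mathcal G_j$ has an independent set $I_j$ of density at least $\alpha$, and derive a contradiction.

\subsubsection*{Passing to the limit}

Restrict the uniform measure on $Y_j\times L(M_j)$ to $I_j$, and map it to $\SO(n')\times S^{34}\times\widehat\Z^{35}$. By Theorem \ref{thm:lattice}, a subsequence of these measures converges weakly to $f\cdot(\mu\otimes\omega)$, where $0\le f\le1$ and $\int f\ge\alpha$. We write $f_y=f(y,\cdot)$.

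As $I_j$ spans no edges, we have
\[ 0=M_j\int_0^1\E\Big[1_{I_j}(y,u)1_{I_j}(y',v)\,e\big(\theta(u\cdot v-T_j(y,y'))\big)\Big]d\theta. \]
Take the Farey dissection of order $\lfloor\sqrt{M_j}\rfloor$, and substitute $\theta=r+\beta/M_j$ on the arc around $r=a/q$. The range of $\beta$ is contained in $|\beta|\le\sqrt{M_j}/q$, and for fixed $r$ it exhausts $\R$ as $j\to\infty$. For fixed $r$ and large $j$ we have $T_j\equiv1\pmod q$. Also $T_j/M_j\to1-\phi$ uniformly. So for fixed $(\beta,r)$ the integrand tends to
\[ \iint B(\beta,r;f_y,f_{y'})\,e\big(-\beta(1-\phi(y,y'))-r\big)\,d\mu(y)\,d\mu(y'). \]
Lemma \ref{lem:arcs} supplies an integrable majorant, so by dominated convergence
\begin{equation}\label{eq:limit}
\iint\Lambda\big(1-\phi(y,y');f_y,f_{y'}\big)\,d\mu(y)\,d\mu(y')=0.
\end{equation}

\subsubsection*{Finding a forbidden interval}

The set $F=\{f\ge\alpha/2\}$ has measure at least $\alpha/2$. Consider the operator on $L^1(\mu\otimes\omega)$ that averages over the box centred at each point of $\Omega$, with a fixed cap radius and modulus. It is a contraction, and it tends strongly to the identity as the radius tends to $0$ and the modulus runs through the factorials. By Fubini's theorem, there is therefore a box for which
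\[ A=\{y:\text{the fibre $F_y$ has relative measure at least $0.9$ in the box}\} \]
satisfies $\mu(A)\ge\alpha/4$.

Let $\eps$ be given by Lemma \ref{lem:box}. The integrand in \eqref{eq:limit} is nonnegative, and it is positive whenever $y,y'\in A$ and $0<\phi(y,y')<\eps$. So for almost all $(y,y')\in A\times A$ we have $|y-y'|^2\notin(D-b\eps,D)$. Equivalently, $\ip y{y'}$ almost surely avoids a nonempty open interval, all of whose points are $t+O(1/n)$. For small $c$ and large $n$ this contradicts Proposition \ref{prop:support}, applied in $\SO(n')$ with $m=2$ and $\delta=(1-|t|)/2$.

Thus some $\mathcal G_j$ has no independent set of density at least $\alpha$, and we take $S$ to be its image in $\SO(n)$.
\end{proof}

\section{Concluding remarks}

Our argument determines the order of the exponents but gives poor constants. For orthogonality, a natural example is the set of $X\in\SO(n)$ with $|\tr X|>n/\sqrt2$, which has no orthogonal pair by the triangle inequality for angles.

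\begin{problem}
Is this example optimal up to a factor $e^{o(n^2)}$ among measurable subsets of $\SO(n)$ with no orthogonal pair?
\end{problem}

The proofs use the fact that the squared Hilbert--Schmidt distance is given by a bilinear form. They do not apply as they stand to other invariant metrics, such as the geodesic distance, which is singular on the cut locus.

\begin{problem}
Does Theorem \ref{thm:main} hold when the forbidden geodesic distance is a fixed fraction, strictly between $0$ and $1$, of the diameter of $\SO(n)$?
\end{problem}

\end{document}
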